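\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{sullivan}{Sullivan's theorem}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb CP}
\newcommand{\Baut}{B\mathrm{aut}_1}
\newcommand{\p}{\partial}

\begin{document}

\title[Short proofs of the Lupton--Smith theorems]{Short proofs of the Lupton--Smith theorems on rational classifying spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lupton and Smith realized two families of rank-two H-spaces as $\Baut(X)$ with $X$ a $\pi$-finite rational space. They also proved that $\CP^2$ and $S^4$ do not arise from any simply connected such $X$. We give short proofs of both theorems from Sullivan's derivation model alone. The method is to normalize the value of a derivation on the generator of top degree. In a separate final section we extend the non-realization theorem to all simply connected spaces of rational homotopy rank two that are not rational H-spaces. These include every $\CP^n$ and $\mathbb HP^n$.
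\end{abstract}

\maketitle

\section{Introduction}

All spaces are rational, nilpotent and of finite type, and $S^n$, $\CP^n$ denote rationalizations. A space is \emph{$\pi$-finite} if it has only finitely many nonzero homotopy groups. We write $\Baut(X)$ for the classifying space of the monoid of self-maps of $X$ homotopic to the identity. The main results of Lupton and Smith \cite{LS} are the following.

\begin{theorem}\label{A}
The following spaces occur as $\Baut(X)$ with $X$ simply connected and $\pi$-finite:
\begin{enumerate}
\item $S^{2n+1}\times S^{4n+1}$, for $n\ge1$ odd;
\item $K(\Q,r)\times K(\Q,r+4m+1)$, for $r\ge2$ and $m\ge1$.
\end{enumerate}
In \textup{(2)} one may take $m=0$ if $X$ is only required to be nilpotent.
\end{theorem}

\begin{theorem}\label{B}
Neither $\CP^2$ nor $S^4$ occurs as $\Baut(X)$ with $X$ simply connected and $\pi$-finite.
\end{theorem}

\subsection*{Previous proofs and results}
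The proof of Theorem \ref{B} in \cite{LS} puts the model of $X$ in a normal form, constructs fibrations over Eilenberg--Mac Lane spaces, and uses Gottlieb groups to show that they are nontrivial. For $S^4$ it treats $\dim\pi_2(X)=0$, $1$ and $\ge2$ separately, with further subcases.

Lupton and Smith later excluded $\CP^n$ for $n\le4$ in their study of the universal fibration \cite{LS2}. Bai, Liu and Xie \cite{BLX} excluded the spaces with minimal model $(\Lambda(t,s),\,ds=t^h)$ when $X$ is $n$-connected and $|s|\le5n+2$. The sphere $S^{2n}$ was excluded for $n\le3$ in \cite{LS3}, for $n=4,5$ in \cite{BL}, and for all $n$ by Bai, Liu and Zha \cite{BLZ}. These three papers also obtain restrictions on $X$ without assuming $\pi$-finiteness. The proof in \cite{BLZ} maps a truncated acyclic closure into the derivations, proves an injectivity property of this map, and then compares two Gottlieb elements.

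The only proof of Theorem \ref{A} that I know is the original one. For (1) it lists $34$ derivations in nine groups and treats $n=1$ and $n=3$ separately. For (2) it uses an auxiliary fibration to determine a $k$-invariant.

\subsection*{What is new}
Sections \ref{model}--\ref{real} prove both theorems in full, using no result of the papers above.
\begin{itemize}
\item Each half of Theorem \ref{B} takes a few lines, with no case distinctions, auxiliary fibrations, Gottlieb groups or resolutions. For $\CP^2$, every cycle of degree $1$ is homologous to a cycle of square zero. For $S^4$, every cycle of degree $3$ is a sum of two cycles of square zero.
\item For Theorem \ref{A} we keep the spaces found by Lupton and Smith. In (1), one polynomial equation replaces the tables, for all odd $n$ at once. In (2), no $k$-invariant has to be examined.
\end{itemize}
Section \ref{more} is not needed for these proofs. It combines them with a construction from \cite{BLZ,BLZ2} to give the following extension of Theorem \ref{B}, which appears to be new outside the cases listed above.

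\begin{theorem}\label{C}
If $X$ is simply connected and $\pi$-finite and $\dim\pi_*(\Baut(X))=2$, then $\Baut(X)$ is a product of two Eilenberg--Mac Lane spaces. In particular it is not $S^{2n}$, $\CP^n$ or $\mathbb HP^n$ for any $n\ge1$, nor the Cayley plane.
\end{theorem}

\section{The derivation model}\label{model}

The $\pi$-finite spaces $X$ correspond to the minimal Sullivan algebras $A=(\Lambda V,d)$ with $\dim V<\infty$, and $X$ is simply connected exactly when $V^1=0$. Let $L_i$ be the space of derivations of $A$ that lower degree by $i$. Then $L=\bigoplus_i L_i$ is a differential graded (dg) Lie algebra under the graded commutator, with differential $D=[d,-]$. It is also an $A$-module, and
\[
D(a\theta)=(da)\,\theta+(-1)^{|a|}a\,D\theta .
\]
Given a homogeneous basis of $V$, we write $\p_v$ for the derivation that sends $v$ to $1$ and the other basis elements to $0$. If $\theta$ has odd degree, then $\theta^2=\frac12[\theta,\theta]$ is a derivation. Put $H_i=H_i(L)$ and $H=\bigoplus_{i\ge1}H_i$.

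As in all the work cited above, the starting point is the following classical result (\cite[\S11]{Su}; see also \cite{Ta,La}).

\begin{sullivan}
The dg Lie algebra formed by $L_{\ge2}$ and the cycles in $L_1$ is a Lie model of $\Baut(X)$. In particular, $H\cong\pi_*(\Omega\Baut(X))$ as graded Lie algebras.
\end{sullivan}

We use two immediate observations. The second also appears in \cite{LS}.

\medskip
\noindent\textbf{(P)} \emph{If a basis of $H$ is represented by cycles whose brackets, including self-brackets, all vanish in $L$, then $\Baut(X)\simeq\prod_iK(H_i,i+1)$.}

Indeed, these cycles span an abelian Lie subalgebra with zero differential, and its inclusion in the model is a quasi-isomorphism.

\medskip
\noindent\textbf{(T)} \emph{If $V^1=0$ and $N$ is the top degree of $V$, then $L_{>N}=0$ and $H_N=L_N=(V^N)^*$. So $N$ is also the top degree of $H$.}

Indeed, $L_{>N}=0$ and $L_N=(V^N)^*$ for degree reasons. Moreover $DL_N=0$, because a decomposable element of degree at most $N+1$ cannot involve $V^N$.

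\section{Proof of Theorem \ref{B}}\label{non}

Since $V^1=0$, we have $A^1=0$, $A^3=V^3$ and $dV^2=0$.

\subsection*{The case of $\CP^2$}
Suppose that $\Baut(X)\simeq\CP^2$. Then $H$ is $\Q$ in degrees $1$ and $4$ and zero otherwise. By (T), $V=V^2\oplus V^3\oplus\Q y$ with $|y|=4$. Write $dy=\sum v_iu_i$, where the $u_i$ form a basis of $V^3$ and $v_i\in V^2$. Then $D\p_{u_i}=v_i\p_y$. Since $H_3=0$ and $DL_4=0$, the map $D$ is injective on $L_3$, so the $v_i$ are linearly independent. Extend them to a basis of $V^2$. Then
\[
(D\p_{v_i})(y)=-u_i .
\]

Let $\theta$ be a cycle generating $H_1$. As $\theta(y)\in V^3$, we can add a boundary to $\theta$ so that $\theta(y)=0$. Now $\theta^2$ kills $y$, and it kills $V^2$ and $V^3$ because $A^1=0$. Hence $[\theta,\theta]=0$. The brackets $[\theta,\p_y]$ and $[\p_y,\p_y]$ lie in $L_{>4}=0$. By (P), $\Baut(X)\simeq K(\Q,2)\times K(\Q,5)$, a contradiction. \qed

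\subsection*{The case of $S^4$}
Suppose that $\Baut(X)\simeq S^4$. Then $H$ is $\Q$ in degrees $3$ and $6$ and zero otherwise, and every nonzero class in $H_3$ has nonzero self-bracket. By (T), $V^6=\Q y$ and $L_6=\Q\p_y$. Therefore
\begin{equation}\label{sq}
\text{a cycle $\zeta\in L_3$ with $\zeta^2(y)=0$ is a boundary.}
\end{equation}

Let $\theta\in L_3$ be any cycle and put $x=\theta(y)\in V^3$. Write $dx=\sum a_ib_i$ with $a_i,b_i\in V^2$. Since $H_4=0$, the cycle $b_i\p_y$ equals $D\xi_i$ for some $\xi_i\in L_5$. Then
\[
\eta=x\p_y-\sum a_i\xi_i\in L_3
\]
is a cycle. For degree reasons $\xi_i(y)=\xi_i(x)=0$, so $\eta(y)=x$ and $\eta(x)=0$. Thus $\eta^2(y)=0$ and $(\theta-\eta)(y)=0$. By \eqref{sq}, both $\eta$ and $\theta-\eta$ are boundaries, and hence so is $\theta$. This gives $H_3=0$, a contradiction. \qed

\section{Proof of Theorem \ref{A}}\label{real}

\subsection*{Part (1)}
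Let $A=\Lambda(v_1,v_2,w,u_1,u_2,y)$ with $|v_i|=n+1$, $|w|=2n$, $|u_i|=3n$ and $|y|=4n$. Only the $u_i$ have odd degree. The nonzero differentials are
\[
du_1=-v_2w,\qquad du_2=v_1w,\qquad dy=v_1u_1+v_2u_2 .
\]
Put $\rho=D\p_w=v_2\p_{u_1}-v_1\p_{u_2}$. We show that the cycles $w\p_y$ and $\p_y$, of degrees $2n$ and $4n$, give a basis of $H$. Their brackets vanish, so (P) then yields
\[
\Baut(X)\simeq K(\Q,2n+1)\times K(\Q,4n+1)=S^{2n+1}\times S^{4n+1}.
\]

Let $I$ be the ideal $(v_1,v_2,u_1,u_2)$. Every value $(D\xi)(y)=d\xi(y)\pm\xi(dy)$ lies in $I$. Conversely, every element of $I$ is such a value, since $\xi=a\p_{u_i}$ gives $\pm av_i$ and $\xi=a\p_{v_i}$ gives $\pm au_i$. In degrees below $4n$, the quotient $A/I$ has basis $1,w$. Hence $\p_y$ and $w\p_y$ are not boundaries, and it remains to show that a cycle $\theta$ of positive degree with $\theta(y)=0$ is a boundary.

For such a cycle,
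\[
0=\theta(dy)=\theta(v_1)u_1+\theta(v_2)u_2+v_1\theta(u_1)+v_2\theta(u_2).
\]
The elements $\theta(v_i)$ and $\theta(u_i)$ have degree below $3n$, so they lie in $\Q[v_1,v_2,w]$. The equation therefore forces $\theta(v_i)=0$, $\theta(u_1)=gv_2$ and $\theta(u_2)=-gv_1$ for some $g$. That is, $\theta=f\p_w+g\rho$ with $f=\theta(w)$. Both $f$ and $g$ have degree below $2n$, so they lie in $\Q[v_1,v_2]$ and are cocycles. Now $0=D\theta=f\rho$ gives $f=0$, and so $\theta=D(g\p_w)$. \qed

\subsection*{Part (2)}
For $r\ge2$ and $m\ge0$, let $A=\Lambda(u,v,y)$ with $|u|=2m+1$, $|v|=2m+r$, $|y|=4m+r$, $du=dv=0$ and $dy=uv$. The corresponding space is nilpotent, and it is simply connected if $m\ge1$. A basis of $L_{\ge1}$ is
\[
\p_u,\quad \p_v,\quad u\p_v,\quad \p_y,\quad u\p_y,\quad v\p_y,
\]
where the last element is omitted if $m=0$. The only nonzero differentials are $D\p_u=v\p_y$ and $D\p_v=-u\p_y$. So $u\p_v$ and $\p_y$, of degrees $r-1$ and $r+4m$, give a basis of $H$. Their brackets vanish, and (P) applies. \qed

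\medskip
This completes the proofs of the theorems of Lupton and Smith.

\section{A complement: proof of Theorem \ref{C}}\label{more}

The map $\varphi$ below and its injectivity property are versions of results in \cite[\S3]{BLZ}. The dimension count in Step 5 parallels \cite[\S4]{BLZ2}. We prove everything we need about them.

Suppose that $\Baut(X)$ has rank two and is not a product of Eilenberg--Mac Lane spaces. Its minimal model is then $(\Lambda(t,s),\,ds=t^h)$ with $|t|=p+1$ even and $h\ge2$. So $H$ is $\Q$ in the odd degree $p$ and in the even degree $N=h(p+1)-2$, and zero otherwise. By (T), $V^N=\Q y$ and $V^{>N}=0$. We have $N>2$, since otherwise $L_1=0$ although $p=1$. Thus $q=N-p$ is odd and at least $3$.

Let $\ell\colon A\to V$ be the projection to the linear part. Note that $DL\subset A^+L$, because $d$ is decomposable.

We use the standard model of the path fibration of $X$ \cite[p.~192 and \S16(b)]{FHT}. It is a dg algebra $P=A\otimes\Lambda\overline V$ extending $A$, with $\overline V^{j}\cong V^{j+1}$, such that
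\[
H^*(P)=\Q,\qquad dP\subset A^+P,\qquad d\bar x\equiv x \pmod{A^+P^+}\quad(x\in V).
\]

\subsection*{Step 1: cycles with a prescribed linear value on $y$}
Let $P'=A\otimes(\Lambda\overline V)^{\le q-2}$. We construct an $A$-linear chain map $\varphi\colon P'\to L$ with $\varphi(1)=\p_y$ by induction on degree. If $e\in\Lambda\overline V$ is a monomial of degree $1\le j\le q-2$, then $\varphi(de)$ is already defined. It is a cycle of degree $N-j-1$, strictly between $p$ and $N$, so we can choose $\varphi(e)$ with $D\varphi(e)=\varphi(de)$.

For $x\in V^j$ with $j\le q$, the derivation $\eta_x=\varphi(d\bar x)$ is a cycle of degree $N-j$, and
\[
\eta_x\in A^+L,\qquad \ell(\eta_x(y))=x .
\]
The last equality holds because $\varphi(e)(y)$ has the same degree as $e$, so terms in $A^+P^+$ contribute only decomposables.

\subsection*{Step 2: the case $h=2$}
Here $q=p$ and $\Baut(X)\simeq S^{p+1}$. Let $\theta\in L_p$ be a cycle and put $x=\ell(\theta(y))$. Since $\eta_x\in A^+L$ and $(\theta-\eta_x)(y)$ is decomposable, both $\eta_x^2(y)$ and $(\theta-\eta_x)^2(y)$ lie in $A^+\cap A^0=0$. As for $S^4$, this gives $H_p=0$, a contradiction.

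From now on $h\ge3$, so that $q\ge2p+1$.

\subsection*{Step 3: the partial derivatives of $dy$}
Let $J$ be the ideal generated by the elements $\p_z(dy)$, where $z$ runs over a basis of $V^{<N}$, and put $U=\ell(J)$. Then $\dim U^j\le\dim V^{N+1-j}$, and $\ell(\beta(y))\in U$ for every boundary $\beta$. If $|x|<q$ then $\eta_x$ is a boundary, so $U^j=V^j$ for $j<q$. We claim that $U^q\ne V^q$.

Suppose otherwise. By induction on degree, $J$ contains $A^j$ for $1\le j\le q$. For $z\in V^{<N}$ we have $(D(a\p_z))(y)=\pm a\,\p_z(dy)$. Hence every $\theta\in L_i$ with $p\le i<N$ can be changed by a boundary so that $\theta(y)=0$.

Let $M\subset L$ be the dg Lie subalgebra of derivations that kill $y$ and $dy$. Then $M_{\ge N}=0$, and $H_i(M)\to H_i$ is bijective for $p\le i<N$. It is surjective because a cycle that kills $y$ lies in $M$. For injectivity, suppose that $D\xi\in M_i$. Change $\xi$ by a boundary or a multiple of $\p_y$ so that $\xi(y)=0$. Then $\xi(dy)=0$ as well, so $\xi\in M$.

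Let $M'$ consist of $M_{>p}$ and the cycles in $M_p$. The direct product of dg Lie algebras $M'\times\Q\p_y$ includes quasi-isomorphically in Sullivan's model. So $\Baut(X)\simeq K(\Q,p+1)\times K(\Q,N+1)$, contrary to assumption. This proves the claim.

Fix $x\in V^q\setminus U^q$. Let $v$ be a generator of least degree, and put $c=|v|$.

\subsection*{Step 4: the case $c>p$}
Choose a basis of $V^q$ consisting of $x$ and a basis of a hyperplane containing $U^q$. Since $c+q\ge N+1$, generators of degree $q$ occur in no differential except $dy$, and the terms of $dy$ that involve them sum to an element of $V^{p+1}\cdot U^q$. So $\p_x$ is a cycle. It is not in $A^+L$, so it is not a boundary. This contradicts $H_q=0$. (For complex projective spaces $p=1$, and the proof ends here.)

\subsection*{Step 5: the case $c\le p$}
We first show that $\varphi$ induces injections
\[
(\Lambda\overline V)^j\longrightarrow (L/A^+L)_{N-j}=(V^{N-j})^*\qquad(j\le q-2).
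\]
The $A$-module $L$ is free on the $\p_z$, and $D\p_z$ involves only those $\p_{z'}$ with $|z'|>|z|$. As $H^{>0}(P)=0$, downward induction on $|z|$ gives an $A$-linear chain map $\psi\colon L\to P$ with $\psi(\p_y)=1$. The map $\psi\varphi$ agrees on $1$ with the inclusion $\iota\colon P'\to P$. Using $H^{>0}(P)=0$ again, induction on degree gives an $A$-linear homotopy $\sigma$ with $\psi\varphi-\iota=d\sigma+\sigma d$. The right side takes values in $A^+P$, which proves the injectivity.

For $p<j\le q-2$ we obtain
\[
\dim(\Lambda\overline V)^j\le\dim V^{N-j}=\dim U^{N-j}\le\dim V^{j+1}=\dim\overline V^j .
\]
So $\Lambda\overline V$ has no nonzero decomposables in degrees $p<j\le q-2$. This has two consequences.
\begin{enumerate}
\item[(a)] No generator $z$ has $p<|z|\le q-c$. Otherwise $\bar v\bar z$ would be such a decomposable.
\item[(b)] Every generator $z$ with $|z|\le p$ has even degree. Otherwise the first power of $\bar z$ of degree above $p$ would be nonzero and of degree at most $2p-1\le q-2$.
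\end{enumerate}
In particular $c$ and $q+1-c$ are even. So all generators of degree at most $q+1-c$ have even degree, and they are therefore cocycles. The element $dx$ is a polynomial in these generators. Each of its monomials has a factor of degree at most $(q+1)/2\le q-c$, and by (a) that factor has degree at most $p$. Hence $dx=\sum a_ib_i$, where $a_i$ and $b_i$ are cocycles of positive even degree and $|b_i|\le p$.

We now repeat the construction used for $S^4$. The cycle $b_i\p_y$ has degree between $q$ and $N-2$, so it equals $D\xi_i$ with $\xi_i\in L_{>q}$. The cycle
\[
\eta=x\p_y-\sum a_i\xi_i\in L_p
\]
kills $A^{\le q}$, which contains $\eta(V)$. Thus $\eta^2=0$. Also $\ell(\eta(y))=x\notin U$, so $\eta$ is not a boundary. By (P), applied to $\eta$ and $\p_y$, the space $\Baut(X)$ is a product of Eilenberg--Mac Lane spaces. This contradiction proves Theorem \ref{C}. \qed

\end{document}
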